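\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ptime}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\Sig}{\Sigma_2^{\mathrm{p}}}
\newcommand{\Th}{\Theta_2^{\mathrm{p}}}
\newcommand{\MEE}{\mathrm{MEE}}
\newcommand{\II}{\textnormal{ISO-IMP}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\problemdef}[3]{%
\begin{quote}
\textit{Problem:} #1\\
\textit{Instance:} #2\\
\textit{Question:} #3
\end{quote}}

\title{The Complexity of Minimization and Isomorphic Implication
for Boolean Constraint Formulas}
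\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two problems on conjunctions of constraints over a fixed finite set
$\Gamma$ of Boolean relations. Minimization asks for an equivalent formula with
few constraints. Isomorphic implication asks whether one formula implies
another after a permutation of the variables. Both problems are in $\NP$ when
$\Gamma$ is Schaefer. For the other languages, Hemaspaandra and Schnoor left a
gap between $\coNP$-hardness and membership in $\Sig$ for minimization, and
Bauland and Hemaspaandra conjectured that isomorphic implication is complete
for parallel access to $\NP$. We show that minimization is $\Sig$-complete, and
$\Sig$-hard to approximate within a polynomial factor, for every non-Schaefer
language that has a relation from which a binary clause can be obtained by
substituting literals and constants. This covers $k$-CNF for all $k\ge3$. For
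languages of arity at most three we prove $\Sig$-completeness without the last
condition, which gives a dichotomy. Finally, we prove the conjecture of Bauland
and Hemaspaandra in full.
\end{abstract}

\section{Introduction}\label{sec:intro}

Finding a smallest formula equivalent to a given one is among the problems that
led to the definition of the polynomial hierarchy \cite{MS72}. It lies in
$\Sig$, but matching lower bounds have been slow to come. Umans proved
completeness for formulas in disjunctive or conjunctive normal form
\cite{Uma01}. For unrestricted formulas, completeness was shown under Turing
reductions by Buchfuhrer and Umans \cite{BU11}, and recently under many-one
reductions by Jaakkola \cite{Jaa26}.

A knowledge base usually has a prescribed format, such as 3-CNF, and a smaller
version of it is wanted in the same format. Schaefer's framework \cite{Sch78}
describes such formats by a finite set $\Gamma$ of relations, the constraint
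language. A $\Gamma$-formula is a conjunction of applications of these
relations. The results above do not transfer to this setting, because their
competing formulas may use long clauses or nested connectives. Hemaspaandra and
Schnoor \cite{HS11} began the study of minimization for $\Gamma$-formulas. They
classified the irreducible Schaefer languages. For non-Schaefer languages they
obtained $\coNP$-hardness, provided that unit clauses are available. To our
knowledge, $\Sig$-hardness has not been established for any finite language.

A second gap on the non-Schaefer side concerns the comparison of two formulas up
to renaming. Bauland and Hemaspaandra \cite{BH09} introduced isomorphic
implication as the analogue of subgraph isomorphism for constraints. They placed
it in $\Th$, the class of problems solvable with parallel queries to $\NP$. They
proved completeness for some non-Schaefer languages and conjectured it for all
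of them.

Our contributions to these two problems, denoted by $\MEE(\Gamma)$ and
$\II(\Gamma)$, are as follows. Let $\Gamma$ be a language that is not Schaefer.
\begin{itemize}
\item If $\Gamma$ is not \emph{rectangular} (Definition~\ref{def:rect}), then
$\MEE(\Gamma)$ is $\Sig$-complete. It is even $\Sig$-hard to approximate the
minimum within a factor $N^{\varepsilon}$ on formulas with $N$ constraints. This
applies to $k$-CNF for $k\ge3$, to not-all-equal constraints, and to every
non-Schaefer language that contains a clause with two or more literals.
\item If $\Gamma$ has arity at most three, then $\MEE(\Gamma)$ is
$\Sig$-complete, whether $\Gamma$ is rectangular or not. This includes
one-in-three constraints.
\item $\II(\Gamma)$ is $\Th$-complete, with no further assumption.
\end{itemize}
The classification of isomorphic implication is thereby complete. For
minimization, we do not settle the rectangular non-Schaefer languages of arity
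four or more.

The difficulty common to both problems is that auxiliary variables cannot be
quantified away. When a relation is simulated by a gadget, the variables of the
gadget become part of the function to be minimized, or candidates for the
permutation. In general we know almost nothing about their behaviour. We
therefore arrange that it does not matter. For minimization, a linear number of
gadgets decides whether a quadratic number of constraints is redundant. For
isomorphic implication, the gadgets are too small to affect a packing problem.
Rectangular languages of arity three allow no quadratic savings, and there we
count constraints in an explicit construction.

Section~\ref{sec:prelim} recalls the framework and the known classifications,
and Section~\ref{sec:problems} defines the two problems.
Section~\ref{sec:tools} contains the technical tools. Minimization is treated in
Section~\ref{sec:mee} and isomorphic implication in Section~\ref{sec:iso}. Open
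questions are discussed in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. If $b$ is a Boolean tuple and $A$ is a set of
coordinates, then $b^A$ is obtained from $b$ by flipping the coordinates in $A$.

\subsection{Complexity theory}

All reductions are polynomial-time many-one reductions. A language $L$ is in
$\Sig$ if there are a polynomial-time predicate $Q$ and a polynomial
$\ell=\ell(|w|)\ge1$ such that
\begin{equation}\label{eq:sigma}
w\in L\iff \exists a\in\{0,1\}^{\ell}\ \forall b\in\{0,1\}^{\ell}\ Q(w,a,b).
\end{equation}
The class $\Th=\Ptime^{\NP}_{||}$ consists of the languages decidable in
polynomial time with one round of parallel queries to $\NP$. Besides
satisfiability of 3-CNF formulas, we use the following problem.

\problemdef{\textsc{3-Partition} ($\NP$-complete \cite{GJ79}).}
{Positive integers $B$ and $v_1,\dots,v_{3m}$, written in unary, with
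$\sum_j v_j=mB$.}
{Can the $v_j$ be partitioned into $m$ triples, each of sum $B$?}

\subsection{Constraint languages and $\Gamma$-formulas}

A \emph{constraint language} $\Gamma$ is a finite set of nonempty Boolean
relations. Its \emph{arity} is the largest arity of its members. A
\emph{constraint} has the form $R(x_1,\dots,x_k)$, where $R\in\Gamma$ and the
variables may repeat. Constants are not allowed. A \emph{$\Gamma$-formula}
$\varphi$ is a conjunction of constraints, and $|\varphi|$ is their number. Two
formulas are \emph{equivalent} if they have the same models on the union of
their variable sets.

A language is \emph{Schaefer} if all its relations are Horn, or all are dual
Horn, or all are definable in 2-CNF, or all are affine over $\F_2$. We call a
relation \emph{neutral} if it contains the all-zero tuple and is closed under
flipping all coordinates at once.

\begin{definition}\label{def:rect}
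A relation $R$ is \emph{rectangular} if $b,b^A,b^B\in R$ implies
$b^{A\cup B}\in R$ whenever $A$ and $B$ are disjoint. A language is rectangular
if all its relations are.
\end{definition}

Thus $R$ is not rectangular exactly when $x\lor y$ arises from it by
substituting literals and constants. The notion is known from the theory of
sparsification. A non-rectangular relation cone-defines 2-OR in the sense of
Chen, Jansen and Pieterse \cite{CJP20}, and rectangularity is invariance under
the first partial Maltsev operation of Lagerkvist and Wahlstr\"om \cite{LW20}.

\subsection{Related complexity classifications}

Equivalence of $\Gamma$-formulas is in $\Ptime$ if $\Gamma$ is Schaefer, and it
is $\coNP$-complete otherwise \cite{BHRV02}. For irreducible Schaefer languages,
minimization is in $\Ptime$ or $\NP$-complete. For non-Schaefer $\Gamma$, it is
$\coNP$-hard over $\Gamma\cup\{x,\neg x\}$. Both results are from \cite{HS11},
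where it is also shown that two languages defining the same relations can have
minimization problems of different complexity.

For isomorphic implication we use the following result.

\begin{theorem}[\cite{BH09}]\label{thm:bh}
$\II(\Gamma)$ is in $\Ptime$ if every relation of $\Gamma$ is a (possibly empty)
conjunction of literals. It is $\NP$-complete for all other Schaefer languages.
If $\Gamma$ is not Schaefer, it is $\NP$-hard, $\coNP$-hard and in $\Th$.
\end{theorem}

\section{Minimization and isomorphic implication}\label{sec:problems}

For a $\Gamma$-formula $\varphi$, let $\opt(\varphi)$ be the least size of a
$\Gamma$-formula equivalent to $\varphi$.

\problemdef{$\MEE(\Gamma)$.}
{A $\Gamma$-formula $\varphi$ and an integer $k$.}
{Is $\opt(\varphi)\le k$?}

\problemdef{$\II(\Gamma)$.}
{Two $\Gamma$-formulas $\varphi$ and $\psi$ over a set $X$ of variables.}
{Is there a permutation $\pi$ of $X$ such that $\pi(\varphi)\models\psi$?}

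If $\psi$ is equivalent to $\varphi$, then its truth value does not depend on
variables outside $\varphi$. Replacing these by a variable of $\varphi$
preserves equivalence and size. We therefore always assume that a formula
equivalent to $\varphi$ uses only variables of $\varphi$.

\section{Methods and technical tools}\label{sec:tools}

\subsection{Expressibility lemmas}

We need one way of defining relations with auxiliary variables and one without.

\begin{lemma}\label{lem:express}
Let $\Gamma$ be a language that is not Schaefer.
\begin{enumerate}
\item For every neutral relation $R$ there is a $\Gamma$-formula $\gamma_R$
such that $R(\bar x)$ is equivalent to $\exists\bar y\,\gamma_R(\bar x,\bar y)$.
\item There is a $\Gamma$-formula $\mathrm{Link}(x,y,t,f)$ equivalent to
$(x\oplus y=e)\land\chi(t,f)$, for some $e\in\{0,1\}$ and some
$\chi\in\{\mathrm{true},\ t,\ \neg f,\ t\land\neg f\}$.
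\end{enumerate}
\end{lemma}

\begin{proof}
By Post's classification, every polymorphism of a non-Schaefer language depends
on at most one argument. Such operations preserve all neutral relations. By the
Galois connection, these relations are therefore definable from $\Gamma$ with
conjunction, existential quantification and equality (see \cite{CV08}).
Creignou, Egly and Schmidt \cite[Section~4.2]{CES13} show that equality can be
dispensed with when $\Gamma$ is not Schaefer. This gives the first item.

The second item collects the quantifier-free definitions constructed in the same
place. They are $x=y$ if $\Gamma$ is both 0-valid and 1-valid,
$(x=y)\land t$ if it is only 1-valid, and $(x=y)\land\neg f$ if it is only
0-valid. If it is neither, they are $x\ne y$ for complementive $\Gamma$ and
$(x\ne y)\land t\land\neg f$ otherwise.
\end{proof}

The \emph{gadget} for a neutral constraint $R(\bar x)$ is $\gamma_R(\bar x,\bar
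y)$, with fresh variables $\bar y$ at each use.

\begin{lemma}\label{lem:ternary}
Let $R$ be a nonempty rectangular relation of arity at most three. Then $R$ is
affine, or it consists of the three neighbours of a point of $\{0,1\}^3$. In
either case, every coordinate on which $R$ depends occurs in a linear equation
over $\F_2$ that holds on $R$.
\end{lemma}

\begin{proof}
Suppose that $b$ and $b^{\{c\}}$ are in $R$, and let $a\in R$. Exchanging the
two tuples if necessary, we have $a=b^A$ with $c\notin A$. Hence
$a^{\{c\}}\in R$, and $R$ does not depend on $c$. After removing all such
coordinates, any two tuples have distance at least two.

Relations with one or two tuples are affine. If there are three or more, the
arity is three and all distances equal two, since every other point is adjacent
to one of two antipodal points. Then $R$ is a parity class, or a parity class
with one tuple removed. The latter is the neighbourhood of the point antipodal
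to the removed tuple. The last assertion is clear for affine relations, and the
parity equation gives it in the remaining case.
\end{proof}

\subsection{Succinct hitting sets}

A circuit $D$ with $n$ outputs describes the family $\calS(D)$ of those subsets
of $[n]$ whose characteristic vectors it can output. Let $\tau(D)$ be the least
size of a set that meets every member of $\calS(D)$.

Umans \cite{Uma99} proved that succinct set cover is $\Sig$-hard to approximate.
The next lemma is a variant of his result, and it rests on the same idea of
encoding a witness so that a small set contains few encodings. We include a
proof of the exact form that we need.

\begin{lemma}\label{lem:hitting}
Let $L\in\Sig$. Given $w$ and an integer $K\ge1$ in unary, one can compute in
polynomial time a circuit $D$ with $n$ outputs and an integer $h\ge2$ such that:
\begin{enumerate}
\item $\calS(D)$ contains $[n]$ and all sets $[n]\setminus\{i\}$, but not the
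empty set;
\item if $w\in L$, then $\tau(D)\le h$;
\item if $w\notin L$, then $\tau(D)>Kh$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L$ as in \eqref{eq:sigma}. Put $\lambda=2K\ell$, choose a prime $p$ with
$\lambda\ell\le p\le2\lambda\ell$, and put $h=\ell p$. Identify $[n]$ with
$[\ell]\times\F_p\times\F_p$, so that $n>Kh$. For a bit string $a$ of length
$j\in[\ell]$ let
\[
G_a=\Bigl\{\bigl(j,\,x,\,\textstyle\sum_{i=1}^{j}a_ix^{i-1}\bigr):x\in\F_p\Bigr\}.
\]
For $a\in\{0,1\}^\ell$, let $J_a$ be the union of the sets $G_{a'}$ over all
nonempty prefixes $a'$ of $a$. Then $|J_a|=h$.

The sets belonging to two different strings of the same length share fewer than
$\ell$ points. So $\lambda$ such sets cover more than
$\lambda p-\lambda^2\ell/2\ge\lambda p/2=Kh$ points. Consequently, a set $J$
with $|J|\le Kh$ contains $G_a$ for fewer than $\lambda$ strings $a$ of each
length. In particular, the list $A(J)=\{a:J_a\subseteq J\}$ has fewer than
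$\lambda$ members, and it can be computed in polynomial time by extending
prefixes one bit at a time.

The circuit $D$ reads a set $J\subseteq[n]$ and strings $b_1,\dots,b_\lambda$.
It checks that $|J|\le Kh$, and that for every $a\in A(J)$ some $Q(w,a,b_i)$ is
false. If so, it outputs $[n]\setminus J$. Otherwise it outputs $[n]$.

Every $J$ with $|J|\le1$ passes the check, and $n>Kh$, so the first item holds.
If $a$ witnesses $w\in L$, then no set that passes the check contains $J_a$.
Thus $J_a$ meets every output. If $w\notin L$, then every $J$ with $|J|\le Kh$
passes the check for suitable $b_i$, and so misses an output.
\end{proof}

We represent circuits by $\Gamma$-formulas, with two variables $t$ and $f$ in
place of the truth values.

\begin{lemma}\label{lem:control}
Let $\Gamma$ be not Schaefer. From a circuit $D$ with $n$ outputs one can
compute a $\Gamma$-formula $\kappa_D$ of size $O(|D|)$, with distinguished
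variables $t$, $f$ and $s_i,\bar s_i$ for $i\in[n]$, such that:
\begin{enumerate}
\item in every model with $t=f$, all $s_i$ and $\bar s_i$ equal $t$;
\item in every model with $t\ne f$, we have $\bar s_i\ne s_i$ for all $i$, and
$\{i:s_i=t\}\in\calS(D)$;
\item every member of $\calS(D)$ arises in this way from a model with $t=1$ and
$f=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rewrite $D$ with NAND gates, so that all outputs $s_i$ and their negations
$\bar s_i$ are values of gates. Let $N(t,f,x,y,z)$ hold if all five arguments
are equal, or if $t\ne f$ and $z$ is the NAND of $x$ and $y$ when the value of
$t$ is read as true. This relation is neutral. Take one gadget for $N$ per gate.
\end{proof}

We call all variables of $\kappa_D$ \emph{control variables}.

\section{The complexity of $\MEE$}\label{sec:mee}

The problem $\MEE(\Gamma)$ is in $\Sig$: guess a formula of size at most
$\min(k,|\varphi|)$ and test equivalence. If $\Gamma$ is Schaefer, the test takes
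polynomial time and the problem is in $\NP$.

Both of our hardness proofs use $n$ copies of one requirement. Each model of
$\kappa_D$ ties together the copies in some $S\in\calS(D)$, so it suffices to
state the requirement on a hitting set. The main work is to show that no
equivalent formula, whatever its shape, does much better.

\begin{proposition}\label{prop:nonrect}
Let $\Gamma$ be neither Schaefer nor rectangular. There is an $\varepsilon>0$
such that, given $\varphi$ and $k$, it is $\Sig$-hard to distinguish
$\opt(\varphi)\le k$ from $\opt(\varphi)>|\varphi|^{\varepsilon}k$.
\end{proposition}

\begin{proof}
Let $r$ be the arity of $\Gamma$, and fix a $\Sig$-complete language $L$. Given
$w$ with $|w|\ge2$, apply Lemma~\ref{lem:hitting} with $K=4r^3|w|$ to obtain
$D$, $n$ and $h$. The integer $m$ will be fixed below.

\medskip\noindent\emph{The requirement.}
Choose $R\in\Gamma$, a tuple $b$ and disjoint sets $A,B$ such that
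$b,b^A,b^B\in R$ and $b^{A\cup B}\notin R$. Let $Y$ consist of the following
variables:
\begin{itemize}
\item for each $p\in[m]$, the variables $y_{c,p}$ with $c\in A$, which form
\emph{row} $p$;
\item for each $q\in[m]$, the variables $y_{c,q}$ with $c\in B$, which form
\emph{column} $q$;
\item one variable $y_c$ for each remaining coordinate $c$ of $R$.
\end{itemize}
The formula $H(Y)$ has one $R$-constraint for every $(p,q)\in[m]^2$. Its $c$-th
argument is $y_{c,p}$ if $c\in A$, it is $y_{c,q}$ if $c\in B$, and it is $y_c$
otherwise.

Let $\beta$ give the value $b_c$ to all variables with first index $c$. Let
$\beta^p$, $\beta_q$ and $\beta^p_q$ arise from $\beta$ by flipping row $p$,
column $q$, and both, respectively. Then $\beta$, $\beta^p$ and $\beta_q$ satisfy
$H$, while $\beta^p_q$ does not.

\medskip\noindent\emph{The formula.}
Take copies $Y^i=\{y^i:y\in Y\}$ for $0\le i\le n$, and write $s_0$ for the
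variable $f$. Let $\theta$ be the conjunction of $\kappa_D$ with the gadgets for
the neutral constraints
\begin{equation}\label{eq:tie}
(s_i=s_j)\rightarrow(y^i=y^j)\qquad(y\in Y,\ 0\le i<j\le n).
\end{equation}
Since $|Y|\le rm$, we have $|\theta|\le C(|D|+n^2m)$ for an integer $C$ depending
only on $\Gamma$. We choose $m=C(|D|+n^2)$, so that $|\theta|\le m^2$, and put
\[
\varphi=\theta\land\bigwedge_{i=0}^nH(Y^i),\qquad k=2hm^2.
\]

\medskip\noindent\emph{Upper bound.}
Let $J$ be a hitting set of $\calS(D)$. In a model of $\theta$ with $t=f$, all
copies agree with $Y^0$. In a model with $t\ne f$, the copies outside
$S=\{i:s_i=t\}$ agree with $Y^0$, and those in $S$ agree with $Y^j$ for any
$j\in J\cap S$. Hence $\varphi$ is equivalent to
$\theta\land\bigwedge_{i\in J\cup\{0\}}H(Y^i)$. If $w\in L$, this gives
$\opt(\varphi)\le(h+2)m^2\le k$.

\medskip\noindent\emph{Lower bound.}
We give each non-control variable a \emph{position} in $Y$ and at most two
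\emph{indices}. The variable $y^i$ has position $y$ and index $i$. The auxiliary
variables of the gadget for \eqref{eq:tie} have position $y$ and indices $i$ and
$j$.

Let $\psi$ be a $\Gamma$-formula equivalent to $\varphi$. Say that a constraint
of $\psi$ \emph{covers} $(p,q)$ if it has a variable with position in row $p$
and a variable with position in column $q$. Let $J_{pq}$ be the set of all
indices of variables in the constraints that cover $(p,q)$. We claim that
$J_{pq}$ meets every $S\in\calS(D)$.

Fix a model of $\kappa_D$ with $t\ne f$ that yields $S$. Also fix, for each
satisfying tuple of the relation in \eqref{eq:tie}, one satisfying choice of the
auxiliary variables of its gadget. For an assignment $\gamma$ to $Y$, define
$\alpha(\gamma)$ as follows. The control variables take the fixed model. The
copies $Y^i$ with $i\in S$ take the values $\gamma$, and all other copies take
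the values $\beta$. The auxiliary variables follow the fixed choice.

The assignment $\alpha(\gamma)$ satisfies $\theta$. As $S$ is nonempty, it
satisfies $\varphi$ if and only if $\gamma$ satisfies $H$. Moreover, if a
variable has different values under $\alpha(\gamma)$ and $\alpha(\gamma')$, then
$\gamma$ and $\gamma'$ differ at its position, and it has an index in $S$.

Some constraint $d$ of $\psi$ is violated by $\alpha(\beta^p_q)$. Since
$\alpha(\beta_q)$ satisfies $d$, this constraint has a variable with position in
row $p$ and an index in $S$. Since $\alpha(\beta^p)$ satisfies $d$, it also has
a variable with position in column $q$. Thus $d$ covers $(p,q)$, and the claim
follows.

Each constraint contributes at most $2r$ indices, so at least $\tau(D)/(2r)$
constraints cover $(p,q)$. Each constraint covers at most $r^2$ pairs. Therefore
\[
|\psi|\ge\frac{\tau(D)\,m^2}{2r^3}.
\]
If $w\notin L$, this exceeds $Khm^2/(2r^3)=|w|\,k$. Since $|\varphi|$ is
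polynomial in $|w|$, we have $|w|\ge|\varphi|^{\varepsilon}$ for a fixed
$\varepsilon>0$.
\end{proof}

\begin{remark}\label{rem:linear}
No such gap can be expected for rectangular languages of arity at most three. By
Lemma~\ref{lem:ternary}, each of their constraints is a system of linear
equations over $\F_2$ or a linear equation over $\mathbb Q$. Suppose that a
formula depends on exactly $v\ge1$ variables. Replace all other variables by one
of these, and keep only enough constraints to span the equations over each
field. This shows $v/3\le\opt(\varphi)\le2(v+1)$. So an $\NP$ oracle suffices to
approximate the optimum within a constant factor.
\end{remark}

\begin{proposition}\label{prop:ternary}
Let $\Gamma$ be a rectangular language of arity at most three that is not
Schaefer. Then $\MEE(\Gamma)$ is $\Sig$-hard.
\end{proposition}

\begin{proof}
The language contains a relation $R$ that is not affine. Exchanging $0$ and $1$
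throughout $\Gamma$ does not affect the problem. By Lemma~\ref{lem:ternary}, and
after permuting coordinates, we may thus assume that $R(x,y,z)$ is one of the
integer equations
\[
\text{(I)}\quad x+y=z,\qquad\qquad\text{(II)}\quad x+y+z=1 .
\]
Given an instance $w$ of a $\Sig$-complete language $L$, apply
Lemma~\ref{lem:hitting} with $K=4$.

\medskip\noindent\emph{The formula.}
We start with $\kappa_D$. In case (I) we add $R(f,f,f)$, which forces $f=0$. In
case (II) we add $R(f,f,t)$, which forces $f=0$ and $t=1$. Let $m$ be the number
of constraints so far. The formula $\varphi$ has in addition $m$ identical
\emph{blocks}, which share only the control variables.

A block has \emph{data variables} $u^0_c,u^1_c$ for $c\in[4]$, with the equations
\begin{equation}\label{eq:data}
u^0_c+u^1_c=t .
\end{equation}
We write $u_c$ for $u^1_c$, and $u=(u_1,\dots,u_4)$. For each $i\in[n]$ and
$c\in[4]$, the block has a \emph{square} of four \emph{cells} $x^{ic}_{ab}$, where
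$a,b\in\{0,1\}$, with the equations
\begin{equation}\label{eq:square}
x^{ic}_{00}+x^{ic}_{01}=u^0_c,\qquad
x^{ic}_{10}+x^{ic}_{11}=u^1_c,\qquad
x^{ic}_{01}+x^{ic}_{11}=s_i .
\end{equation}
Finally, for each $i\in[n]$ it has a variable $o_i$, with the equations
\begin{align}
x^{i1}_{11}+x^{i2}_{11}&=o_i,\label{eq:left}\\
x^{i3}_{11}+x^{i4}_{11}&=o_i.\label{eq:right}
\end{align}
In case (I) each equation is an $R$-constraint. In case (II) the third argument
must be the negation of the right-hand side. We use $f$ for $t$, $u^{1-a}_c$ for
$u^a_c$, and $\bar s_i$ for $s_i$, and we introduce a variable for $1-o_i$ in
place of $o_i$. We continue to describe that variable by the value $o_i$.

If $t=0$, which is possible only in case (I), then
\eqref{eq:data}--\eqref{eq:left} force all block variables to be $0$. If $t=1$,
then \eqref{eq:data} and \eqref{eq:square} say that $x^{ic}_{ab}=1$ exactly when
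$u_c=a$ and $s_i=b$. Equations \eqref{eq:left} and \eqref{eq:right} then read
$s_i(u_1+u_2)=o_i=s_i(u_3+u_4)$. As some $s_i$ equals $1$, they are solvable if
and only if $u$ lies in
\[
U=\{0000,\ 1010,\ 1001,\ 0110,\ 0101\}.
\]

\medskip\noindent\emph{Upper bound.}
Keep \eqref{eq:right} only for the indices $i$ in a hitting set. When $t=1$ this
still forces $u\in U$, so the omitted equations follow. When $t=0$ they hold
trivially. Hence $w\in L$ implies
\[
\opt(\varphi)\le k:=m(13n+h+5).
\]
We will show that $\opt(\varphi)\ge m(13n+\tau(D))$. If $w\notin L$, this exceeds
$k$, because then $\tau(D)>4h\ge h+5$.

\medskip\noindent\emph{The available constraints.}
Let $\psi$ be a $\Gamma$-formula equivalent to $\varphi$. For each
$S\in\calS(D)$, fix a model of $\kappa_D$ with $t=1$ and $f=0$ that yields $S$.
Together with a value $u\in U$ for each block, it extends uniquely to a model of
$\varphi$. We call these models \emph{standard}. The cells and the variables
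$o_i$ are called \emph{inner}.

Let $d$ be a constraint of $\psi$ that depends on an inner variable with index
$i$. Identifying arguments preserves rectangularity. By Lemma~\ref{lem:ternary},
this variable therefore occurs in an $\F_2$-equation among the variables of $d$
that holds in all standard models.

Subtract the instances of this equation for $S=[n]$ and $S=[n]\setminus\{i\}$,
with the same data. Up to constants, a cell of square $(i,c)$ contributes the
$u_c$ of its block, and $o_i$ contributes $u_1+u_2$. All other variables
contribute constants. The data of different blocks are independent, and the only
nontrivial $\F_2$-equation on $U$ is $u_1+u_2+u_3+u_4=0$. Hence the inner
variables of the equation that have index $i$ and lie in a given block, if there
are any, are
\begin{itemize}
\item two cells of one square, or
\item $o_i$, a cell of square $(i,c)$ and a cell of square $(i,c')$, where
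$\{c,c'\}$ is one of the two \emph{sides} $\{1,2\}$ and $\{3,4\}$.
\end{itemize}

In the first case the remaining variable is not inner, since an inner variable
never occurs alone for its block and index. Over $\F_2$ we have
$x^{ic}_{ab}=(u_c+a+1)(s_i+b+1)$. The sum of two opposite cells is thus $u_c+s_i$
up to a constant, and no single data or control variable cancels it. So the two
cells are adjacent on the cycle $x_{00},x_{01},x_{11},x_{10}$. Their sum is not
constant, and the third variable of $d$ equals this sum up to a constant. We say
that $d$ is an \emph{edge} joining the two cells. It accepts the cell values
$00$, $01$ and $10$, each with the matching value of its third variable, since
these occur in standard models.

In the second case, let the cells be $x^{ic}_{ab}$ and $x^{ic'}_{a'b'}$. The
equation says that $(b+1)u_c+(b'+1)u_{c'}+(a+a')s_i$ is constant. Thus $b=b'=1$
and $a=a'$. We say that $d$ is a \emph{bridge of type $a$} on the side
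$\{c,c'\}$.

\medskip\noindent\emph{Counting for one index.}
Fix a block, an index $i$ and a side. We claim that at least six constraints of
$\psi$ are edges or bridges of this side, and at least seven if one of them is a
bridge. Regard each square as a graph on its four cells. Flipping a nonempty set
of inner variables in a standard model falsifies $\varphi$, so it must falsify
$\psi$.

Suppose that some component of a square has at most three cells and contains no
cell used by a bridge. This component is a path, so one of its cells lies on all
its edges. Choose a standard model in which that cell is $1$, and flip the
component. Each of its edges changes from $10$ to $01$ or conversely, and no
other constraint is affected. So $\psi$ remains true, a contradiction. Hence
there is no such component.

If at most one type of bridge is present, it follows that both squares are
connected. They then have at least six edges together, and the claim holds.

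Now let both types be present, and suppose that the two squares have at most
four edges together. Every component contains $x_{01}$ or $x_{11}$, so each
square has at most two components. Hence each has exactly two edges and two
components, and these separate $x_{01}$ from $x_{11}$. All edges in the
component of $x_{01}$ therefore contain $x_{00}$. Take a standard model with
$u=0000$ and $s_i=0$, so that $x_{00}=1$ in both squares. Flip the component of
$x_{01}$ in both. The edges remain satisfied, and the bridges of type $1$ are
not affected. The bridges of type $0$ see two cells equal to $1$, and $o_i=0$.
They see the same values in a standard model with $u=0000$ and $s_i=1$. So
$\psi$ remains true, a contradiction. There are thus at least five edges and two
bridges, which proves the claim.

At least one side has a bridge, since otherwise $o_i$ could be flipped. So index
$i$ of the block accounts for at least $13$ constraints, and for at least $14$
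if both sides have a bridge. No constraint is counted for two indices or for two
blocks.

\medskip\noindent\emph{The hitting set.}
Fix a block, and let $J$ be the set of indices with a bridge on both sides. It
remains to show that $J$ is a hitting set. Suppose that it misses
$S\in\calS(D)$.

Take a standard model for $S$ and change this block as follows. Set $u=1000$,
and give the remaining data variables and the cells the values forced by
\eqref{eq:data} and \eqref{eq:square}. Set $o_i=1$ if $i\in S$ and $i$ has a
bridge on the side $\{1,2\}$, and set $o_i=0$ otherwise. Since $1000\notin U$,
this assignment falsifies $\varphi$.

All edges are satisfied. A bridge on the side $\{1,2\}$ sees the same values as
in the standard model with $u=1010$. A bridge on the side $\{3,4\}$ sees the same
values as in the one with $u=0000$, because $S\cap J=\emptyset$.

Consider finally a constraint that depends on a data variable $u^a_c$ of the
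block, but on no inner variable. By Lemma~\ref{lem:ternary}, $u^a_c$ occurs in an
equation among at most three data and control variables that holds in all
standard models. Such an equation contains $u^{1-a}_c$ as well. As the constraint
has at most three variables, it depends on no other coordinate of $u$. Both
values of $u_c$ occur in $U$, so it is satisfied. Thus the assignment satisfies
$\psi$, a contradiction.
\end{proof}

Combining the two propositions with the upper bounds, we obtain our first main
result.

\begin{theorem}\label{thm:mee}
Let $\Gamma$ be a constraint language that has arity at most three or is not
rectangular. Then $\MEE(\Gamma)$ is
\begin{enumerate}
\item in $\NP$ if $\Gamma$ is Schaefer,
\item $\Sig$-complete if $\Gamma$ is not Schaefer.
\end{enumerate}
\end{theorem}

Proposition~\ref{prop:nonrect} applies in particular to the language of all
clauses of bounded width.

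\begin{corollary}
For every fixed $k\ge3$, it is $\Sig$-complete to decide whether a $k$-CNF
formula has an equivalent $k$-CNF formula with at most a given number of
clauses. For some $\varepsilon>0$, it is $\Sig$-hard to approximate the minimum
within a factor $N^\varepsilon$ on formulas with $N$ clauses.
\end{corollary}

\section{The complexity of $\II$}\label{sec:iso}

\begin{theorem}\label{thm:iso}
Let $\Gamma$ be a constraint language. Then $\II(\Gamma)$ is
\begin{enumerate}
\item in $\Ptime$ if every relation of $\Gamma$ is a conjunction of literals,
\item $\NP$-complete if $\Gamma$ is Schaefer and not of this form,
\item $\Th$-complete if $\Gamma$ is not Schaefer.
\end{enumerate}
\end{theorem}

In view of Theorem~\ref{thm:bh}, only the hardness in the last item has to be
proved. We reduce from the following problem.

\problemdef{\textsc{All-Pairs}.}
{3-CNF formulas $F_1,\dots,F_n$ and instances $P_1,\dots,P_n$ of
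\textsc{3-Partition}.}
{Is it true for every $i$ that $F_i$ is unsatisfiable or $P_i$ is solvable?}

Its hardness follows by the usual counting of positive oracle answers (see
\cite{Wag90}).

\begin{lemma}\label{lem:allpairs}
\textsc{All-Pairs} is $\Th$-hard.
\end{lemma}

\begin{proof}
Consider a machine that asks $q$ parallel queries to $\NP$ on a given input. For
$0\le j\le q$, let $A_j$ state that more than $j$ queries are positive. Let $B_j$
state that there is no set of $j$ positive queries such that the machine rejects
when exactly these are answered positively. Then $A_j$ is an $\NP$ statement and
$B_j$ is a $\coNP$ statement.

Let $j^*$ be the true number of positive queries. For $j<j^*$ the statement $A_j$
holds, and for $j>j^*$ the statement $B_j$ holds. For $j=j^*$, the statement
$A_j$ fails, and $B_j$ holds if and only if the machine accepts. So the machine
accepts if and only if $A_j\lor B_j$ holds for every $j$. Translate each $A_j$
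into solvability of a \textsc{3-Partition} instance, and each $B_j$ into
unsatisfiability of a 3-CNF formula.
\end{proof}

As in the $\NP$-hardness proof of \cite{BH09}, we represent the numbers of a
\textsc{3-Partition} instance by sets of linked variables. The new ingredient is
that unsatisfiability of $F_i$ merges the bins of $P_i$.

\begin{proposition}\label{prop:iso}
If $\Gamma$ is not Schaefer, then $\II(\Gamma)$ is $\Th$-hard.
\end{proposition}

\begin{proof}
Take an instance of \textsc{All-Pairs} in which $P_i$ has $3m_i$ numbers and
bound $B_i$.

\medskip\noindent\emph{Items and bins.}
Let $M$ be one more than three times the largest integer in any $P_i$, and put
$A=3M(4n^3+n+1)$. Each number $v$ of $P_i$ becomes an \emph{item} of weight
\[
A+M(i+4ni^2)+v .
\]
For each $i$ we create $m_i$ \emph{bins} of capacity $3A+3M(i+4ni^2)+B_i$. The
items of $P_i$ have the same total weight as the total capacity of its bins. All
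these numbers are polynomially bounded.

We claim that a set of items that exactly fills a bin of $P_i$ consists of three
items of $P_i$ whose numbers sum to $B_i$. Weights lie strictly between $A$ and
$4A/3$, and capacities lie strictly between $3A$ and $4A$. So the set has three
items, say from $P_{j_1}$, $P_{j_2}$ and $P_{j_3}$. Reducing modulo $M$ shows that
their numbers sum to $B_i$. It follows that
$\sum_l(j_l+4nj_l^2)=3i+12ni^2$. Reducing modulo $4n$ gives $\sum_lj_l=3i$, and
then $\sum_lj_l^2=3i^2$. Hence $\sum_l(j_l-i)^2=0$, which proves the claim.

\medskip\noindent\emph{The formulas.}
Give every bin a variable, its \emph{head}, and order the bins of each $P_i$.
For the heads $x,y$ of two consecutive bins of $P_i$, take a fresh copy $\bar z$
of the variables of $F_i$. For each clause of $F_i$, take a gadget for the
condition
\[
x=y,\ \text{ or the clause is true when each $z$ is read as $z\oplus x$}.
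\]
This is a neutral relation of arity at most five. Let $\theta$ be the conjunction
of all these gadgets. An assignment to the heads extends to a model of $\theta$
if and only if, for every $i$ with $F_i$ unsatisfiable, the heads of $P_i$ are
all equal.

Let $t$ and $f$ be new variables, and let $W$ be three more than the number of
variables of $\theta$. A \emph{chain} on $x_1,\dots,x_l$ is the formula
$\bigwedge_{j<l}\mathrm{Link}(x_j,x_{j+1},t,f)$, with $\mathrm{Link}$ as in
Lemma~\ref{lem:express}. The formula $\varphi$ is the conjunction of $\theta$
with one chain per bin. For a bin of capacity $C$, the chain has $2WC$
variables. The first of them is the head, and the others are new. The formula
$\psi$ has one chain on $2Wg$ variables for each item of weight $g$, and these
chains are disjoint.

The two formulas have equally many chain variables, so we use the same ones for
both. There are fewer than $W$ other variables. Inverting the permutation, we
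see that $(\varphi,\psi)$ is a positive instance if and only if
$\varphi\models\pi(\psi)$ for some permutation $\pi$.

\medskip\noindent\emph{Correctness.}
If $F_i$ is satisfiable, call each bin of $P_i$ a \emph{container}. Otherwise
call the union of all bins of $P_i$ one container. In the latter case $\varphi$
implies that their heads are equal. Since all chains have even length, $\varphi$
then implies the chain on the concatenation of these bins, both for $e=0$ and
for $e=1$. So $\varphi$ implies a chain through each container.

Suppose that the \textsc{All-Pairs} instance is positive. For every $i$, the
items of $P_i$ can be packed exactly into its containers. Let $\pi$ map the chains
of the items onto consecutive segments of the chains of their containers, and
let it fix all other variables. Then $\varphi\models\pi(\psi)$.

Conversely, suppose that $\varphi\models\pi(\psi)$. Write $x\sim y$ if
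$x\oplus y$ is constant on the models of $\varphi$. This is an equivalence
relation. One head per container can be given any value, independently of the
others, so no class meets two containers. The image of the chain of an item lies
within a class. It has more than $W$ variables, so this class includes a
container, and we assign the item to that container.

If items of total weight $G$ are assigned to a container of capacity $C$, then
$2WG<2WC+W$, and so $G\le C$. The total weight equals the total capacity, so
every container is filled exactly. Now let $F_i$ be satisfiable. By the claim,
each bin of $P_i$ receives three items of $P_i$ whose numbers sum to $B_i$. Hence
$P_i$ is solvable.
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

We have shown that isomorphic implication is in $\Ptime$, $\NP$-complete or
$\Th$-complete for every Boolean constraint language, as conjectured in
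\cite{BH09}. For minimization, bounded arity does not bring the problem below
$\Sig$. It is $\Sig$-complete for 3-CNF, for one-in-three constraints, and for
every non-Schaefer language that is not rectangular or has arity at most three.
Together with \cite{HS11}, this classifies minimization for all irreducible
languages of these two kinds as being in $\Ptime$, $\NP$-complete or
$\Sig$-complete.

We expect $\Sig$-completeness for the remaining non-Schaefer languages as well,
that is, for the rectangular ones of arity at least four, but we have not proved
it. The proof of Proposition~\ref{prop:ternary} uses the fact that a ternary
constraint cannot serve two indices at once. A wider constraint can, and
controlling the resulting savings seems to need a different argument. It would
also be interesting to determine the best exponent $\varepsilon$ in
Proposition~\ref{prop:nonrect}, already for 3-CNF.

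\end{document}
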